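\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[Anti-symmetry and dimension]{Anti-symmetry of Poincar\'e--Sobolev extremals in a ball: the role of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimizers of $\norm{\nabla v}_2/\norm{v}_p$ among functions with zero mean value on a ball of $\R^N$. Gir\~ao and Weth asked whether, for $N\ge3$, they can fail to be anti-symmetric. We prove that the answer depends on the dimension. If $N\ge14$, the minimizer is anti-symmetric and unique, up to rotations and constant factors, for every $p$ from $2$ to the critical Sobolev exponent included. If $N\le5$, no minimizer is anti-symmetric for $p$ near the upper end of the admissible range.
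\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^N$, $N\ge2$, and let us minimize $\int_B|\nabla v|^2$ among the functions with zero mean value and prescribed $L^2$ norm. The minimizers solve the free membrane problem
\begin{equation}\label{membrane}
\begin{cases}
-\Delta u=\mu u& \mbox{in } B,\\
\partial_\nu u=0& \mbox{on }\partial B,
\end{cases}
\end{equation}
where $\mu$ is the first positive eigenvalue. They have the form $\zeta(|x|)\,x\cdot e/|x|$. Thus they are anti-symmetric with respect to a hyperplane through the origin, and unique up to rotations and constant factors.

It is natural to ask whether these properties survive for the extremals of the Poincar\'e--Sobolev inequality, that is, for the minimizers of
\begin{equation}\label{P}
\Lambda_p=\inf\left\{\frac{\norm{\nabla v}_2^2}{\norm{v}_p^2},\ v\in H^1(B),\ v\ne0,\ \int_Bv\,dx=0\right\}.
\end{equation}
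Here $2\le p\le2^*=\frac{2N}{N-2}$ if $N\ge3$, and $2\le p<2^*=\infty$ if $N=2$. On an interval the answer is known from the work of several authors, see \cite{DGS}, \cite{BKN}, \cite{Na}: the minimizers are anti-symmetric if and only if $p\le6$.

For $N\ge2$ the problem was studied by Gir\~ao and Weth \cite{GW}. They showed that the minimizers are foliated Schwarz symmetric, and that they are anti-symmetric and unique when $p$ is close to $2$. For $N=2$ they proved that anti-symmetry is lost when $p$ is large. Neither range of exponents is explicit. In \cite[Remark 1.4(v)]{GW} they asked for information on the value of $p$ at which the symmetry breaks, and whether it breaks at all when $N\ge3$.

Brock, Croce, Guib\'e and Mercaldo \cite{BCGM} extended this analysis to the noncoercive functional
\begin{equation}\label{nc}
v\to\int_B\frac{|\nabla v|^2}{(1+|v|)^{2\theta}}\,dx,\qquad \int_Bv\,dx=0,\quad\int_B|v|^p\,dx=1,
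\end{equation}
with $0<2\theta<1$, and weighted quotients were treated in \cite{BCCM}. Both papers obtain symmetry breaking in the plane. Very recently Zhang \cite{Z} proved that it also occurs for $N=3$ and $p$ close to $6$. So it has been found in every dimension in which the question has been decided. To our knowledge, the question was open for all $N\ge4$.

In this paper we show that symmetry breaking is a phenomenon of low dimensions. Our results are the following.
\begin{itemize}
\item If $N\ge14$, the minimizer of \eqref{P} is anti-symmetric and unique \emph{for every} $p\in[2,2^*]$. In all the other dimensions the same holds for $2\le p\le7/3$ (Theorem \ref{sym}).
\item If $N=4$ or $N=5$, no minimizer is anti-symmetric when $p$ is equal or close to $2^*$. The same holds for $N=3$, $9/2\le p\le6$, and for $N=2$, $p\ge6$ (Theorem \ref{break}).
\end{itemize}
This decides the existence of symmetry breaking in all dimensions except $6\le N\le13$. In those eight dimensions we leave the range $7/3<p\le2^*$ open. We do not determine the exact transition exponents either.

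As a consequence, for $N\ge14$ the least energy solution of the Lane--Emden equation with Neumann conditions is odd and unique for all superlinear exponents up to the critical one (Corollary \ref{LE}). Foliated Schwarz symmetry was known for these solutions, see \cite{ST}. For the corresponding Dirichlet problem, which we do not treat, results on oddness for extreme values of $p$ can be found in \cite{GT} and \cite{CLZ}.

As in \cite{L} and \cite{GW}, we obtain symmetry from the linear equation satisfied by the difference of two minimizers. We replace the limit $p\to2$ by an explicit inequality, which is strong enough to reach the critical exponent in high dimensions. It comes from the sharp Sobolev inequality on the sphere \cite{B}, \cite{BV}, carried to the ball by a measure preserving contraction; see \cite{M} for this classical way of transferring inequalities.

For the symmetry breaking we do not compare $\Lambda_p$ with concentration levels, as is done in \cite{Z}. We test the second variation at a hypothetical odd minimizer $u$ with $u^2$ minus its mean value. (Powers of the solution have been used in stability inequalities at least since \cite{CR}.) This shows that $u$ cannot be very concentrated, while an upper bound on $\Lambda_p$ forces it to be so. All numerical values below are evaluations of closed formulas given in the text.

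After some preliminaries in Section 2, we prove the basic inequality in Section 3. Sections 4 and 5 contain the two main theorems. In the last section we carry them over to the functional \eqref{nc} for small $\theta$.

\section{Minimizers and Neumann eigenvalues}

We denote by $\av{v}$ the mean value of $v$ over $B$, and we use normalized norms:
\[
\norm{v}_p=\av{|v|^p}^{1/p},\qquad D(v,w)=\av{\nabla v\cdot\nabla w},\qquad D(v)=D(v,v).
\]
This fixes the value of $\Lambda_p$ and has no effect on the minimizers. We write $r=|x|$, $t=x_1/|x|$ and $f(\tau)=|\tau|^{p-2}\tau$. Note that $r$ and $t$ are independent for the normalized measure, and that $\av{r^s}=N/(N+s)$. A function is called \emph{odd} if $v(-x)=-v(x)$, and \emph{even} if $v(-x)=v(x)$.

We recall what we need from \cite[Proposition 1.2 and Theorem 1.3]{GW}. The infimum \eqref{P} is attained, also for $p=2^*$ when $N\ge3$. A minimizer $u$ with $\norm u_p=1$ belongs to $C^2(\overline B)$ and satisfies
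\begin{equation}\label{euler}
D(u,\varphi)=\Lambda_p\av{f(u)\varphi}\qquad\mbox{for all }\varphi\in H^1(B)\mbox{ with }\av\varphi=0.
\end{equation}
After a rotation, $u$ depends only on $r$ and $t$, is strictly increasing in $t$, and attains its maximum and minimum only at $\pm e_1$. Therefore a minimizer is anti-symmetric with respect to some hyperplane if and only if it is odd. In this case it has the sign of $x_1$.

For $l\ge1$, let $\mu_l$ be the lowest eigenvalue of \eqref{membrane} whose angular part is a spherical harmonic of degree $l$. The sequence $(\mu_l)$ is increasing and $\mu_1=\Lambda_2$. The eigenspace $E$ of $\mu_1$ is spanned by the rotations of
\[
\psi=\zeta(r)\,t,\qquad\norm\psi_2=1,
\]
where $\zeta$ is positive and increasing on $(0,1]$, see \cite[Section 3]{GW}. We need bounds of the same kind as those in \cite{LS}, and we include their proof.

\begin{lemma}\label{eig}
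We have
\begin{equation}\label{mu}
\mu_l>\frac l2\Big(N+l-2+\sqrt{(N+l+2)^2+8l}\Big),\qquad \mu_1<\frac{(N+2)(N+4)}{N+5}.
\end{equation}
Every eigenvalue of \eqref{membrane} other than $0$ and $\mu_1$ is larger than $\frac{2(N+4)^2}{N+6}$. If $N=5$, every eigenvalue other than $\mu_1$ which has an odd eigenfunction is larger than $25.7$.
\end{lemma}

\begin{proof}
Let $j_{\alpha,n}$ be the positive zeros of the Bessel function $J_\alpha$. Set $\nu=l+\frac N2-1$, $a=N+2l$, $k=\sqrt{\mu_l}$ and $y_m=kJ_{\nu+m+1}(k)/J_{\nu+m}(k)$. The Neumann condition for $r^{1-N/2}J_\nu(kr)$ reads $y_0=l$, and $k<j_{\nu,1}$. By \cite[Chapter XV]{W},
\[
y_m=\sum_{n\ge1}\frac{2k^2}{j_{\nu+m,n}^2-k^2},
\]
and $j_{\alpha,n}$ increases with $\alpha$. Hence $l>y_1>y_2>0$. The three-term recurrence for Bessel functions gives
\[
\mu_l=l(a-y_1)=y_1(a+2-y_2).
\]
From $y_2<y_1$ we get $y_1^2-(a+l+2)y_1+la>0$. This polynomial is negative at $l$, so $y_1$ lies below its smaller root. This is the first inequality in \eqref{mu}. From $y_2>0$ we get $y_1>\mu_l/(a+2)$, which for $l=1$ is the second one.

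In particular
\[
\mu_2>N+\sqrt{(N+4)^2+16}\ge2N+4+\frac8{N+6}=\frac{2(N+4)^2}{N+6},
\]
and $\mu_3>25.7$ if $N=5$. It remains to consider the positive eigenvalues of degree $0$ and the higher eigenvalues of degree $1$. They are all at least $j_{N/2,1}^2$. Rayleigh's formula $\sum_nj_{\alpha,n}^{-4}=[16(\alpha+1)^2(\alpha+2)]^{-1}$ yields
\[
j_{N/2,1}^2>(N+2)\sqrt{2N+8}\ge2N+8.
\]
For $N=5$ the middle term exceeds $29$. The Lemma follows.
\end{proof}

The moments of $t_+=\max\{t,0\}$ are
\begin{equation}\label{moments}
M_s:=\av{t_+^s}=\frac{\Gamma(\frac{s+1}2)\,\Gamma(\frac N2)}{2\sqrt\pi\,\Gamma(\frac{s+N}2)}.
\end{equation}
Let $\rho_N(p)=\norm t_p^2/\norm t_2^2$. Using $\psi$ in \eqref{P}, and $\norm\zeta_p\ge\norm\zeta_2$, we obtain
\begin{equation}\label{upper}
\Lambda_p\le\frac{\mu_1}{\rho_N(p)}.
\end{equation}

\begin{lemma}\label{rho}
For $p\ge2$, the number $\rho_N(p)$ is nondecreasing in $N$, and $(p-1)/\rho_N(p)$ is nondecreasing in $p$. Moreover
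\[
\rho_2(7/3)>1.048,\qquad\rho_6(7/3)>1.09,\qquad\rho_{14}(7/3)>1.108.
\]
\end{lemma}

\begin{proof}
A coordinate on $\Sp^N$ has the law of a coordinate on $\Sp^{N-1}$ multiplied by an independent nonnegative variable $X$. Since $\norm X_p\ge\norm X_2$, the first claim follows. In the same way, a standard Gaussian variable $Z$ has the law of $t$ multiplied by an independent nonnegative variable. Hence, for $q\ge p$,
\[
\frac{\norm t_q^2}{\norm t_p^2}\le\frac{\norm Z_q^2}{\norm Z_p^2}\le\frac{q-1}{p-1},
\]
where the last step is Nelson's hypercontractive inequality \cite{Ne} for a linear function. Finally, by \eqref{moments},
\[
\rho_N(7/3)=\left(N^{1/6}\,\frac{\Gamma(5/3)\,\Gamma(N/2+1)}{\Gamma(3/2)\,\Gamma(N/2+7/6)}\right)^{6/7}.
\]
For $N=2,6,14$ this equals $1.0481\ldots$, $1.0931\ldots$ and $1.1088\ldots$ respectively.
\end{proof}

\section{An interpolation inequality in the ball}

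Let $n\ge3$ and $2\le p\le\frac{2n}{n-2}$. By \cite{B}, \cite{BV}, on the sphere $\Sp^n$ with its uniform probability measure one has
\begin{equation}\label{beckner}
\norm v_p^2\le\norm v_2^2+\frac{p-2}n\norm{\nabla v}_2^2 .
\end{equation}

\begin{lemma}\label{ball}
Let $n\in\{N,N+1\}$, $n\ge3$ and $2\le p\le\frac{2n}{n-2}$. Then
\[
\norm v_p^2\le\norm v_2^2+\frac{p-2}n\,D(v)\qquad\mbox{for all }v\in H^1(B).
\]
\end{lemma}

\begin{proof}
It suffices to find a $1$-Lipschitz map $T:\Sp^n\to\overline B$ which sends the uniform probability measure to the uniform probability measure. Indeed, we can then apply \eqref{beckner} to $v\circ T$ for smooth $v$, and conclude by density.

If $n=N+1$, we take the projection on the first $N$ coordinates. If $n=N$, we set $T(\omega\sin\phi,\pm\cos\phi)=R(\phi)\omega$ for $\omega\in\Sp^{N-1}$ and $0\le\phi\le\pi/2$, where
\[
R(\phi)^N=cN\int_0^\phi\sin^{N-1}s\,ds
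\]
and $c$ is chosen so that $R(\pi/2)=1$. This map preserves the measures. A change of variables shows that
\[
\Big(\frac{R(\phi)}{\sin\phi}\Big)^N=cN\int_0^1\frac{s^{N-1}\,ds}{\sqrt{1-s^2\sin^2\phi}},
\]
which increases from $c$ to $1$. Thus $R\le\sin\phi$ and $R'=c\,(\sin\phi/R)^{N-1}\le c^{1/N}\le1$. These two inequalities say that $T$ is $1$-Lipschitz.
\end{proof}

The next estimate is the source of all our symmetry results.

\begin{proposition}\label{key}
Let $N\ge2$ and $2\le p\le\min\{7/3,2^*\}$. If $z\in H^1(B)$ is orthogonal in $L^2(B)$ to the constants and to $E$, then
\[
(p-1)\Lambda_p\norm z_p^2\le0.998\,D(z).
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{ball} with $n=N+1$ if $N\le13$, and with $n=N$ if $N\ge14$. The first choice is allowed because $\frac{2(N+1)}{N-1}\ge\frac73$ for $N\le13$. Together with Lemma \ref{eig} this gives
\[
\norm z_p^2\le\left(\frac{N+6}{2(N+4)^2}+\frac{p-2}n\right)D(z).
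\]
By \eqref{upper}, \eqref{mu} and Lemma \ref{rho},
\[
(p-1)\Lambda_p\le\frac4{3\rho_N(7/3)}\cdot\frac{(N+2)(N+4)}{N+5}.
\]
We have $p-2\le\frac13$ if $N\le13$, and $p-2\le\frac4{N-2}$ if $N\ge14$. Therefore
\begin{equation}\label{XY}
(p-1)\Lambda_p\norm z_p^2\le\frac{4(X_N+Y_N)}{3\rho_N(7/3)}\,D(z),
\end{equation}
where
\[
X_N=\frac{(N+2)(N+6)}{2(N+4)(N+5)},\qquad
Y_N=\begin{cases}\dfrac{(N+2)(N+4)}{3(N+1)(N+5)}&\mbox{if }N\le13,\\[3mm]
\dfrac{4(N+2)(N+4)}{N(N-2)(N+5)}&\mbox{if }N\ge14.\end{cases}
\]
The sequence $X_N$ increases to $1/2$, and $Y_N$ decreases in each of the two ranges. We distinguish three cases.
\begin{enumerate}
\item If $2\le N\le5$, direct evaluation gives $X_N+Y_N\le7/9$, while $\rho_N(7/3)>1.048$.
\item If $6\le N\le13$, then $X_N+Y_N\le X_{13}+Y_6<0.813$, while $\rho_N(7/3)>1.09$.
\item If $N\ge14$, then $\rho_N(7/3)>1.108$. Moreover $X_{14}+Y_{14}<0.829$, $X_{15}+Y_{15}<0.802$, and $X_N+Y_N<\frac12+Y_{16}<0.807$ for $N\ge16$.
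\end{enumerate}
In each case the constant in \eqref{XY} is less than $0.998$.
\end{proof}

\section{Anti-symmetry in dimension $N\ge14$}

Observe that $2^*\le7/3$ exactly when $N\ge14$. We are ready for the first main result.

\begin{theorem}\label{sym}
Let $N\ge14$ and $2\le p\le2^*$, or let $2\le N\le13$ and $2\le p\le7/3$. Then every minimizer of \eqref{P} is anti-symmetric with respect to a hyperplane through the origin. The minimizer is unique up to rotations and multiplication by nonzero constants.
\end{theorem}

\begin{proof}
The proof consists of three steps.

\noindent{\sl Step 1.} Let $u,v$ be two minimizers with $\norm u_p=\norm v_p=1$, and set
\[
w=u-v,\qquad c(x)=(p-1)\int_0^1|\tau u(x)+(1-\tau)v(x)|^{p-2}\,d\tau .
\]
Then $f(u)-f(v)=cw$, and \eqref{euler} gives
\begin{equation}\label{lin}
D(w,\varphi)=\Lambda_p\av{cw\varphi}\qquad\mbox{whenever }\av\varphi=0.
\end{equation}
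Since $\norm{\tau u+(1-\tau)v}_p\le1$, H\"older's inequality yields $\av{cz^2}\le(p-1)\norm z_p^2$ for every $z\in H^1(B)$. So Proposition \ref{key} has the following consequence: if $z$ is orthogonal to the constants and to $E$, then
\begin{equation}\label{impl}
D(z)\le\Lambda_p\av{cz^2}\quad\Longrightarrow\quad z=0 .
\end{equation}

\noindent{\sl Step 2.} Let $u$ be a minimizer with $\norm u_p=1$, and take $v(x)=-u(-x)$, which is a minimizer as well. Then $w$ is even and has zero mean value. The elements of $E$ are odd, so $w$ is orthogonal to $E$. By \eqref{lin} we have $D(w)=\Lambda_p\av{cw^2}$, and \eqref{impl} gives $w=0$. Thus $u$ is odd, and therefore anti-symmetric.

\noindent{\sl Step 3.} Let $u,v$ be normalized minimizers, rotated so that both are functions of $(r,t)$, increasing in $t$. By Step 2, both have the sign of $x_1$. Assume that $u\ne v$. Then $u$ and $v$ are linearly independent.

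Let $\sigma=u+v$. We have $D(w,\sigma)=D(u)-D(v)=0$, and so $\av{cw\sigma}=0$ by \eqref{lin}. For $\alpha>\beta\ge0$,
\[
\frac{\alpha^{p-1}+\beta^{p-1}}{\alpha+\beta}\le\alpha^{p-2}\le\frac{\alpha^{p-1}-\beta^{p-1}}{\alpha-\beta}.
\]
As $uv\ge0$, it follows that $(f(u)+f(v))\sigma\le c\sigma^2$; this is obvious at the points where $u=v$. Hence \eqref{euler} gives $D(\sigma)\le\Lambda_p\av{c\sigma^2}$. Together with $D(w)=\Lambda_p\av{cw^2}$, this shows that
\[
D(z)\le\Lambda_p\av{cz^2}\qquad\mbox{for every }z\in\mathrm{span}\{w,\sigma\}.
\]
This space has dimension two, so it contains some $z\ne0$ with $\av{z\psi}=0$. Being axially symmetric, $z$ is then orthogonal to the whole of $E$. Since $\av z=0$, this contradicts \eqref{impl}.
\end{proof}

\begin{corollary}\label{LE}
Let $N$ and $p$ be as in Theorem \ref{sym}, with $p>2$. Among the nontrivial solutions of
\[
-\Delta u=|u|^{p-2}u\quad\mbox{in }B,\qquad\partial_\nu u=0\quad\mbox{on }\partial B,
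\]
there is, up to rotations, exactly one with least energy $\int_B(\frac12|\nabla u|^2-\frac1p|u|^p)\,dx$. It is anti-symmetric.
\end{corollary}

\begin{proof}
The energy of a nontrivial solution $u$ is $(\frac12-\frac1p)|B|\,(D(u)/\norm u_p^2)^{p/(p-2)}$. Since $\av{f(u)}=0$, strict convexity gives $\norm u_p\le\norm{u-\av u}_p$, with equality only if $\av u=0$. Hence $D(u)/\norm u_p^2\ge\Lambda_p$, with equality only if $u$ is a minimizer of \eqref{P}. Conversely, the minimizer $U$ of Theorem \ref{sym} is odd, so $\av{f(U)}=0$. By \eqref{euler}, exactly one positive multiple of $U$ solves the equation, and $-U$ is a rotation of $U$.
\end{proof}

\section{Symmetry breaking in dimension $N\le5$}

We begin with a necessary condition for anti-symmetry, which holds in any dimension.

\begin{lemma}\label{stab}
Let $p>2$, let $u$ be an odd minimizer of \eqref{P} with $\norm u_p=1$, and set $m_s=\av{|u|^s}$. Then
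\begin{equation}\label{st1}
\Big(1-\frac4{3(p-1)}\Big)m_{p+2}\le2m_2-m_2^2\,m_{p-2}.
\end{equation}
Moreover
\begin{equation}\label{st2}
\Big(\frac{\Lambda_p}{\mu_1}\Big)^{\frac p{p-2}}\ge1-\frac2{\sqrt{3(p-1)}}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi=u^2-m_2$ is even and has zero mean value. Hence $\av{f(u)\varphi}=0$, and the second variation at $u$ gives
\[
D(\varphi)\ge(p-1)\Lambda_p\av{|u|^{p-2}\varphi^2}=(p-1)\Lambda_p\big(m_{p+2}-2m_2+m_2^2m_{p-2}\big).
\]
On the other hand, $u^3$ is odd and can be used in \eqref{euler}. Therefore
\[
D(\varphi)=4\av{u^2|\nabla u|^2}=\tfrac43D(u,u^3)=\tfrac43\Lambda_pm_{p+2},
\]
and \eqref{st1} follows.

Since $m_{p-2}m_{p+2}\ge m_p^2=1$, inequality \eqref{st1} implies
\[
\Big(1-\frac{m_2}{m_{p+2}}\Big)^2\le\frac4{3(p-1)}.
\]
By H\"older's inequality, $m_{p+2}\ge m_2^{-2/(p-2)}$. We also have $m_2\le D(u)/\mu_1=\Lambda_p/\mu_1$. Thus $m_2/m_{p+2}\le(\Lambda_p/\mu_1)^{p/(p-2)}$, which proves \eqref{st2}.
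\end{proof}

Next we bound $\Lambda_p$ from above by duality. For $g\in L^2(B)$, let $Gg$ be the solution with zero mean value of $-\Delta v=g-\av g$, $\partial_\nu v=0$. Let $p'=p/(p-1)$. Then $D(Gg)=\av{g\,Gg}\le\norm g_{p'}\norm{Gg}_p$, so that
\begin{equation}\label{dual}
\Lambda_p\av{g\,Gg}\le\norm g_{p'}^2.
\end{equation}

\begin{lemma}\label{test}
The following bounds hold.
\[
\begin{array}{c|cccc}
N&2&3&4&5\\ \hline
p&6&9/2&4&10/3\\
\Lambda_p<&1.99&2.48&3&4.26\\
\mu_1>&3.37&4.31&5.27&6.24
\end{array}
\]
The bounds on $\Lambda_p$ remain true for slightly smaller $p$.
\end{lemma}

\begin{proof}
The last row follows from \eqref{mu}. We use \eqref{dual} with
\[
g=r^2\big(t_+^k-b\,t_-\big),\qquad t_-=\max\{-t,0\},
\]
where $k\ge1$ and $b\ge0$ are given below. We have
\[
\norm g_{p'}^{p'}=\frac N{N+2p'}\big(M_{kp'}+b^{p'}M_{p'}\big).
\]
Let $P_l(t)$ be the zonal harmonic of degree $l$ with $P_l(1)=1$. Then $\av{P_l^2}=1/d_l$, where $d_l=\binom{l+N-1}{N-1}-\binom{l+N-3}{N-1}$ is the dimension of the space of spherical harmonics of degree $l$. By Rodrigues' formula, the numbers $I_l(k)=\av{t_+^kP_l}$ satisfy
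\[
I_0(k)=M_k,\qquad I_1(k)=M_{k+1},\qquad I_{l+2}(k)=\frac{k-l}{k+l+N}\,I_l(k).
\]
For $l\ge1$ one checks that
\[
G(r^2P_l)=\frac{r^4-\frac4l\,r^l}{(l-4)(l+N+2)}\,P_l,
\]
where for $l=4$ the radial factor is understood as a limit. The operator $G$ is nonnegative and preserves each degree $l$. Keeping only the degrees $1,\dots,5$, we find $\av{g\,Gg}\ge S_1+\dots+S_5$ with
\[
S_l=d_l\,\big(I_l(k)-(-1)^lb\,I_l(1)\big)^2\,\frac{N(l+N+6)}{(N+6)\,l\,(l+N+2)^2}.
\]
The table lists $10^6S_l$, rounded down, and $10^6\norm g_{p'}^2$, rounded up.
\[
\begin{array}{ccc|rrrrr|r}
N&k&b&S_1&S_2&S_3&S_4&S_5&\norm g_{p'}^2\\ \hline
2&10&0&2488.7&730.1&247.9&80.4&23.1&7076\\
3&14&0&271.2&140.9&74.2&36.1&15.8&1332\\
4&12&0&75.2&49.2&30.0&15.7&7.0&530\\
5&7&1/40&132.7&52.6&31.1&12.4&3.1&987.4
\end{array}
\]
The exact values of $\norm g_{p'}^2$ are, in this order,
\[
\Big(\frac{105}{2048}\Big)^{\frac53},\quad\Big(\frac7{494}\Big)^{\frac{14}9},\quad\Big(\frac{429}{65536}\Big)^{\frac32},\quad\Big[\frac7{11}\Big(\frac3{286}+\frac{147}{1054}\,40^{-\frac{10}7}\Big)\Big]^{\frac75}.
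\]
Now \eqref{dual} gives the stated bounds. The last assertion holds because $\norm g_{p'}$ is continuous in $p$.
\end{proof}

In dimension five, condition \eqref{st2} is not sufficient for our purpose. We will also use that an odd function is either close to $E$ or has high frequencies. This requires one more estimate.

\begin{lemma}\label{psi}
If $N=5$ and $p\le10/3$, then $\norm\psi_p^2<1.341$.
\end{lemma}

\begin{proof}
We may assume that $p=10/3$. We compare $\zeta$ with $h(r)=3r-r^3$, which is increasing on $[0,1]$ and satisfies $h'(1)=0$ and $-\Delta(ht)=\frac{14}{3-r^2}\,ht$. The function $W=r^4(\zeta'h-\zeta h')$ vanishes at $0$ and at $1$, and
\[
W'=r^4\Big(\frac{14}{3-r^2}-\mu_1\Big)\zeta h .
\]
The factor in parentheses is increasing. Hence $W\le0$, that is, $\zeta/h$ is nonincreasing.

Let $\tilde\zeta$ be the positive multiple of $\zeta$ with $\av{\tilde\zeta^2}=\av{h^2}$. Then $\tilde\zeta^2-h^2$ has zero mean value and changes sign once, from positive to negative. As $\tilde\zeta^2+h^2$ is increasing, we get $\av{\tilde\zeta^4-h^4}\le0$. Thus
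\[
\frac{\av{\zeta^4}}{\av{\zeta^2}^2}\le\frac{\av{h^4}}{\av{h^2}^2}
=\frac{9-\frac{108}{11}+\frac{54}{13}-\frac45+\frac1{17}}{5\,(\frac97-\frac23+\frac1{11})^2}<1.03 .
\]
By H\"older's inequality, $\norm\zeta_p^2/\norm\zeta_2^2<1.03^{2/5}<1.012$. Since $\rho_5(10/3)=5\,(27/247)^{3/5}<1.325$, we conclude that $\norm\psi_p^2<1.012\cdot1.325<1.341$.
\end{proof}

We now come to the second main result.

\begin{theorem}\label{break}
No minimizer of \eqref{P} is anti-symmetric with respect to a hyperplane in each of the following cases:
\begin{enumerate}
\item $N=2$ and $p\ge6$;
\item $N=3$ and $9/2\le p\le6$;
\item $N\in\{4,5\}$ and $2^*-\varepsilon\le p\le2^*$, for some $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $u$ is an odd minimizer with $\norm u_p=1$.

\noindent{\sl Step 1: $N\le4$.} For the exponents of Lemma \ref{test} and $N=2,3,4$, the left-hand side of \eqref{st2} is less than $0.46$, $0.37$ and $0.33$ respectively. The right-hand side is larger than $0.48$ and $0.38$ in the first two cases, and equals $1/3$ in the third. So \eqref{st2} fails for these exponents, and also for slightly smaller ones.

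It then fails for all larger exponents. Indeed, its right-hand side increases with $p$. For $2<p<q$, H\"older's inequality between $L^2$ and $L^q$ gives
\[
\frac{\Lambda_p}{\mu_1}\ge\Big(\frac{\Lambda_q}{\mu_1}\Big)^{\frac{1-2/p}{1-2/q}},
\]
so the left-hand side is nonincreasing in $p$.

\noindent{\sl Step 2: $N=5$.} Let $p\le10/3$ be so close to $10/3$ that $\Lambda:=\Lambda_p<4.26$. The function $F=f(u)$ is odd, and
\[
u=\Lambda\,GF,\qquad\av{F\,GF}=\frac1\Lambda,\qquad\norm F_{p'}=1,\qquad\norm F_2^2=m_{2p-2}.
\]
Let $A$ be the $L^2$ norm of the projection of $F$ on $E$. Every unit vector of $E$ is a rotation of $\psi$, so $A^2\le\norm\psi_p^2<1.341$ by Lemma \ref{psi}. With $\beta=25.7$ we obtain
\[
\delta:=A^2\Big(\frac1{\mu_1}-\frac1\beta\Big)<1.341\,\Big(\frac1{6.24}-\frac1{25.7}\Big)<0.1628 .
\]
By Lemma \ref{eig}, we have $0\le G\le1/\beta$ on the odd functions orthogonal to $E$. Therefore
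\[
\frac1\Lambda\le\frac{A^2}{\mu_1}+\frac{m_{2p-2}-A^2}\beta,\qquad
\frac{m_2}{\Lambda^2}=\norm{GF}_2^2\le\frac{A^2}{\mu_1^2}+\frac1\beta\Big(\frac1\Lambda-\frac{A^2}{\mu_1}\Big).
\]
These two inequalities give
\begin{equation}\label{two}
m_{2p-2}\ge\beta\Big(\frac1\Lambda-\delta\Big)>1.848,\qquad m_2\le\frac{\Lambda^2\delta}{\mu_1}+\frac\Lambda\beta<0.64 .
\end{equation}
Set $\gamma=2/(p-2)$. Since $m_p=1$ and $p\le4$, H\"older's inequality yields $m_{p+2}\ge m_{2p-2}^\gamma$ and $m_{p-2}\ge m_2^\gamma$. The function $y\to2y-y^{2+\gamma}$ is increasing on $[0,0.64]$ for $\gamma$ near $3/2$. So \eqref{st1} and \eqref{two} imply
\[
\Big(1-\frac4{3(p-1)}\Big)\,1.848^{\gamma}\le1.28-0.64^{2+\gamma}.
\]
For $p=10/3$ the left-hand side is $\frac37\,1.848^{3/2}>1.076$, and the right-hand side is $1.28-0.8^7<1.071$. This is a contradiction for $p=10/3$ and, by continuity, for $p$ close to $10/3$.
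\end{proof}

\section{The noncoercive functional}

We finally return to \eqref{nc}. Let $2\le p<2^*$ be fixed. As in \cite{BCGM}, the functional is minimized in $W^{1,q}(B)$, where $q=\frac{2N(1-\theta)}{N-2\theta}$ if $N\ge3$ and $2(1-\theta)\le q<2$ if $N=2$. For small $\theta>0$, minimizers exist and are foliated Schwarz symmetric, by \cite[Theorems 2.1 and 4.1]{BCGM}. Their anti-symmetry was proved there for $N=p=2$ and small $\theta$, and its failure for $N=2$ and large $p$.

\begin{theorem}\label{noncoercive}
Let $2\le p<2^*$. There is $\theta_0=\theta_0(N,p)>0$ such that the following holds for $0<\theta<\theta_0$.
\begin{enumerate}
\item If $N$ and $p$ are as in Theorem \ref{sym}, every minimizer of \eqref{nc} is anti-symmetric.
\item If $N$ and $p$ are as in Theorem \ref{break}, no minimizer of \eqref{nc} is anti-symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u_n$ be minimizers corresponding to $\theta_n\to0$. Following \cite{BCGM}, we set $U_n=\Psi_n(u_n)$, where $\Psi_n(\xi)=\int_0^\xi(1+|\tau|)^{-\theta_n}d\tau$, and $\Phi_n=\Psi_n^{-1}$. The value of the functional at $u_n$ is $\int_B|\nabla U_n|^2$. It does not exceed the minimum for $\theta=0$. Since $|U_n|\le|u_n|$, the sequence $U_n$ is bounded in $H^1(B)$.

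Along a subsequence, $U_n\to U$ weakly in $H^1(B)$ and strongly in $L^s(B)$ for all $s<2^*$. As $|\Phi_n(\tau)|\le(1+|\tau|)^{1/(1-\theta_n)}$, also $u_n\to U$ in $L^p(B)$. By lower semicontinuity, $U$ is a minimizer of \eqref{P}. If all the $u_n$ are anti-symmetric, so is $U$. This proves (2).

To prove (1), it is enough to show that $U_n$ is odd for large $n$ along this subsequence. The Euler equation is
\[
-\Delta U_n=\lambda_nH_n(U_n)-c_n\Phi_n'(U_n),\qquad\partial_\nu U_n=0,\qquad H_n=f(\Phi_n)\,\Phi_n',
\]
with $\lambda_n,c_n\in\R$. Testing it with $1$ and with $U_n$, we see that $c_n$ is bounded and $\lambda_n\to\Lambda_p\norm U_p^{2-p}$. The right-hand side has subcritical growth, uniformly in $n$. By the usual bootstrap argument, $U_n\to U$ uniformly.

Let $V_n(x)=-U_n(-x)$ and $w_n=U_n-V_n$. By Theorem \ref{sym}, $U$ is odd, so $V_n\to U$ uniformly as well. The function $w_n$ is even, satisfies the Neumann condition, and solves
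\begin{equation}\label{wn}
-\Delta w_n=\lambda_nb_nw_n-c_n\big(\Phi_n'(U_n)+\Phi_n'(V_n)\big),
\end{equation}
where
\[
b_n=\int_0^1H_n'(V_n+\tau w_n)\,d\tau\to(p-1)|U|^{p-2}\quad\mbox{uniformly}.
\]
On bounded sets, $\Phi_n'\to1$ uniformly. Integrating \eqref{wn} gives $c_n=O(\norm{w_n}_2)$. From $\av{\Phi_n(U_n)-\Phi_n(V_n)}=0$ we get $\av{w_n}=o(\norm{w_n}_2)$. We now test \eqref{wn} with $z_n=w_n-\av{w_n}$ and use H\"older's inequality to obtain
\[
D(z_n)\le\big((p-1)\Lambda_p+o(1)\big)\norm{z_n}_p^2 .
\]
Since $z_n$ is even and has zero mean value, Proposition \ref{key} gives $z_n=0$ for large $n$. Then $\norm{w_n}_2=|\av{w_n}|=o(\norm{w_n}_2)$, so $w_n=0$. Thus $u_n$ is odd and, being axially symmetric, it is anti-symmetric.
\end{proof}

\end{document}
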